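\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\um}{{\bf v}_-}
\newcommand{\up}{{\bf v}_+}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tpsi}{\widetilde{\psi}}

\begin{document}

\title{Khovanov homology and contact invariants via positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the spectral sequence from the Khovanov homology of a transverse link to the Heegaard Floer homology of its branched double cover collapses, then non-vanishing of Plamenevskaya's invariant forces non-vanishing of the contact invariant of the cover. We give a short proof of this theorem of Roberts and Plamenevskaya. It needs no filtration by the braid axis. Instead, both invariants are obtained from the contact invariant of a single positive braid.
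\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof that Khovanov homology can detect tight contact structures. A transverse link $K$ in the standard contact $S^3$ has an invariant $\psi(K)$ in its reduced Khovanov homology $Kh(K)$ \cite{Pla1}. Its branched double cover $\Sigma(K)$ inherits a contact structure $\xi_K$, with contact invariant $c(\xi_K)\in \HF(-\Sigma(K))$ \cite{ContOS}. A relation between the two was conjectured in \cite{Pla2}, and Plamenevskaya \cite[Theorem 1.1]{Pla3} deduced the following theorem from work of Roberts \cite{Ro}.

\begin{theorem}\label{main}
Let $K$ be a transverse link for which the Ozsv\'ath--Szab\'o spectral sequence \cite{OS} from $Kh(K)$ to $\HF(-\Sigma(K))$ collapses at $E^2$, for instance a quasi-alternating one. If $\psi(K)\neq 0$, then $c(\xi_K)\neq 0$.
\end{theorem}

All homology groups have $\ZZ/2$ coefficients unless we say otherwise.

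In applications, the hypothesis on $\psi$ is verified by a second result of \cite{Pla3}. Here $sl$ is the self-linking number, and $s$ is Rasmussen's invariant \cite{Ra} defined over $\ZZ/2$.

\begin{theorem}\label{nonzero}
A transverse knot with $sl(K)=s(K)-1$ has $\psi(K)\neq 0$. If $Kh(K)$ is thin, the two conditions are equivalent, and $s(K)$ equals the rational Rasmussen invariant.
\end{theorem}

\begin{cor}\label{tight}
Let $K$ be a quasi-alternating transverse knot with $sl(K)=\sigma(K)-1$, where the signature of the right-handed trefoil is taken to be $2$. Then $c(\xi_K)\neq 0$, and $\xi_K$ is tight.
\end{cor}

The new contribution of this note is the proof of Theorem \ref{main}. The brief argument for Theorem \ref{nonzero} is Plamenevskaya's, and is included so that the corollary is proved in full. In \cite{Pla3}, the mod 2 and rational versions of $s$ are identified by means of \cite{MTV}. They are now known to differ for some knots \cite{LS}, and we make no claim about the rational version when $K$ is not thin. This does not affect Theorem \ref{main} or Corollary \ref{tight}.

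The earlier proofs of Theorem \ref{main} and its extensions \cite{Ro, Pla3, BP, Bal} put a second filtration on the link surgeries complex, using the lift of the braid axis. One has to construct the link surgeries spectral sequence in knot Floer homology, match the new filtration on $E^1$ with the annular filtration of \cite{APS}, and match it on the total complex with the knot filtration that defines $c(\xi_K)$. A cancellation lemma for bi-filtered complexes then isolates a common lowest generator. Our proof omits all of these steps. Besides the construction of the spectral sequence in \cite{OS}, it uses two basic properties of the contact invariant: naturality under adding a left-handed Dehn twist, and non-vanishing for the identity monodromy.

The idea is to start from the positive braid obtained by erasing the negative crossings of $K$. Putting those crossings back turns its contact invariant into $c(\xi_K)$. Erasing the positive crossings as well turns it into the cycle that defines $\psi(K)$. Both operations add left-handed Dehn twists, and we realize both by quasi-isomorphisms out of one complex.

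The ingredients have clear precedents. The parallel behavior of $\psi$ and $c$ under resolution of crossings was observed in \cite{Pla1, Pla2}, and the conjecture was checked in \cite{Pla2} for alternating braid diagrams. Passing between faces of the surgery complex one coordinate at a time is the method of \cite[Theorem 4.1]{OS}. Roberts \cite{Ro2} notes that the three framings can be ordered independently on each component, and studies cobordism maps in this setting. What we add is to choose the order according to the sign of the crossing, and to route the comparison through the positive braid.

\section{From the transverse element to the contact invariant}

We begin by fixing a diagram. By \cite{Be}, $K$ is the closure of a braid on some number $n$ of strands. After positive stabilizations and insertions of $\sigma_i\sigma_i^{-1}$, we may assume that
\begin{equation}\label{word}
\text{$n\geq 3$ is odd, and each of $\sigma_1,\dots,\sigma_{n-1}$ occurs as a positive crossing.}
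\end{equation}
These moves preserve the transverse link, hence $\xi_K$ and $\psi(K)$. They also preserve the collapsing hypothesis, which just says that $\dim Kh(K)=\dim \HF(-\Sigma(K))$.

Number the crossings $1,\dots,k$. For $v\in\{-1,0,1\}^k$, let $K_v$ be the link obtained by treating the $j$-th crossing according to the table
\[
\begin{array}{l|ccc}
 & v_j=-1 & v_j=0 & v_j=1\\ \hline
\text{positive crossing} & \text{keep} & \text{oriented resolution} & \text{other resolution}\\
\text{negative crossing} & \text{other resolution} & \text{oriented resolution} & \text{keep}
\end{array}
\]
and put $Y_v=-\Sigma(K_v)$. In particular, the origin $v=0$ gives the closure of the trivial braid. We write $u\leq v$ if $u_j\leq v_j$ for all $j$, and $e_j$ for the $j$-th unit vector.

Next we recall what we need from \cite{OS}. The manifolds $Y_v$ are Dehn fillings of one manifold with $k$ boundary tori. On each torus, the slopes corresponding to the crossing, Khovanov's $0$-resolution and Khovanov's $1$-resolution form a triad in this order, and a cyclic permutation of a triad is again a triad \cite[Section 2]{OS}. Both rows of the table respect this cyclic order. So the construction of \cite[Section 4]{OS} applies, with our labels $-1<0<1$ in place of the labels $0<1<\infty$ used there. It gives a differential
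\[
D=\sum_{u\leq v}D_{u,v},\qquad D_{u,v}:\CF(Y_u)\to\CF(Y_v),
\]
on $\bigoplus_v\CF(Y_v)$. Call a product $B=B_1\times\dots\times B_k$ of intervals in $\{-1,0,1\}$ a \emph{box}. The maps $D_{u,v}$ with $u,v\in B$ make $X(B)=\bigoplus_{v\in B}\CF(Y_v)$ a complex. The following facts are established in \cite{OS}.

\begin{enumerate}
\item[(S1)] $D_{v,v}$ is the Floer differential, and $D_{v,v+e_j}$ induces the map $\HF(Y_v)\to\HF(Y_{v+e_j})$ of the two-handle cobordism, summed over $\mathrm{Spin}^c$ structures \cite[Section 4]{OS}.

\item[(S2)] If one factor of $B$ is $\{-1,0,1\}$ and the others are single points, then $X(B)$ is acyclic. This is the surgery exact triangle, in the form given by the proof of \cite[Theorem 4.5]{OS}.

\item[(S3)] Let $Q$ be the box of complete resolutions, so that $Q_j=\{0,1\}$ at positive crossings and $Q_j=\{-1,0\}$ at negative ones. The spectral sequence of Theorem \ref{main} is that of $X(Q)$, filtered by $|v|=\sum_j v_j$. Its $E^1$ term is the reduced Khovanov complex of $K$, vertex by vertex, with homological grading $|v|$ \cite[Theorem 6.3]{OS}.
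\end{enumerate}

The oriented resolution consists of $n$ nested circles, one of which, say the $m$-th, carries the marked point. Its summand in the reduced Khovanov complex is
\[
\HF(Y_0)\cong V=(\ZZ/2)[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2,\,x_m),
\]
where $x_i$ stands for the label $\um$ on the $i$-th circle. By definition, $\psi(K)$ is the class of the top-degree monomial $\tpsi=\prod_{i\neq m}x_i$.

Now we turn to contact structures. If $v$ never selects the ``other resolution'', then $K_v$ is a closed braid, and we have a contact invariant $c_v=c(\xi_{K_v})\in\HF(Y_v)$. The contact structure is supported by the lift of the disk open book of $S^3$. The lifted binding is connected because $n$ is odd, and $\sigma_i$ lifts to the right-handed Dehn twist about a non-separating curve $\gamma_i$ in the page \cite{HKP}. We use two properties of these classes.

\begin{enumerate}
\item[(C1)] $c_0\neq 0$. Indeed, the monodromy is the identity, so the contact structure is Stein fillable; see \cite[Theorem 1.5]{ContOS}, and \cite{Gh} for $\ZZ/2$ coefficients.

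\item[(C2)] If $c_v$ and $c_{v+e_j}$ are both defined, then $(D_{v,v+e_j})_*\,c_v=c_{v+e_j}$.
\end{enumerate}

Property (C2) is a case of \cite[Theorem 4.2]{ContOS}, which says the following. Let $(Y,\xi)$ be supported by an open book with connected binding, and let $(Y',\xi')$ result from surgery with coefficient $+1$, relative to the page, on a non-separating curve in a page. (This adds a left-handed Dehn twist to the monodromy.) Then the two-handle map $\HF(-Y)\to\HF(-Y')$ sends $c(\xi)$ to $c(\xi')$. In our situation, going from $v$ to $v+e_j$ replaces $\sigma_i$ by $1$, or $1$ by $\sigma_i^{-1}$. In both cases we insert $\sigma_i^{-1}$ in the word. The ball around the crossing lifts to a neighborhood of $\gamma_i$, and the change of filling is $(+1)$-surgery on $\gamma_i$. Since the two slopes determine the two-handle cobordism, the map in (S1) is the map of that theorem.

Finally, we need two pieces of terminology. Let $B$ be a box with $B_j=\{-1\}$ or $B_j=\{-1,0\}$, and let $B'$ be obtained by replacing $B_j$ with its complement in $\{-1,0,1\}$. The \emph{$j$-th shift} is the map
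\[
\partial_j=\sum_{u\in B,\ u'\in B',\ u\leq u'}D_{u,u'}:\ X(B)\to X(B').
\]
We say that a cycle $z=\sum z_u\in X(B)$ has \emph{leading term $a$ at $v$} if $z_u=0$ unless $u\geq v$, and the component $z_v$, which is then a Floer cycle, represents $a\in\HF(Y_v)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be the box with $R_j=\{-1\}$ at positive crossings and $R_j=\{-1,0\}$ at negative ones. Its largest vertex $p$ keeps the positive crossings and erases the negative ones. Choose a cycle $x\in\CF(Y_p)$ representing $c_p$. As $p$ is the largest vertex, $x$ is a cycle in $X(R)$.

Shifting at all the negative crossings, one after another, takes $R$ to the single vertex where every crossing is kept. Shifting instead at all the positive crossings takes $R$ to $Q$. We obtain two composite maps
\begin{equation}\label{roof}
\CF(-\Sigma(K))\ \xleftarrow{\ \ \Psi\ \ }\ X(R)\ \xrightarrow{\ \ \Phi\ \ }\ X(Q).
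\end{equation}
By Lemma \ref{shift} below, each shift is a quasi-isomorphism, and it moves the leading term along one edge. The lemma applies at every step, because the $j$-th coordinate of the leading vertex is still $p_j=\max R_j$ when we come to shift at $j$. Only closed braids occur as leading vertices, so by (C2) the leading term remains the contact invariant throughout. Hence
\[
\Psi(x)\text{ represents }c(\xi_K),\qquad\text{and}\qquad z=\Phi(x)\text{ has leading term $c_0$ at the origin.}
\]

We claim that $c_0=\tpsi$. For a positive crossing $j$, the $e_j$-component of the equation $Dz=0$ shows that the edge map $(D_{0,e_j})_*$ kills $c_0$. If the crossing is $\sigma_i$, this edge merges the circles $i$ and $i+1$. So it is the quotient map $V\to V/(y_i)$, where $y_i=x_i+x_{i+1}$. By \eqref{word}, $c_0$ therefore lies in every ideal $(y_i)$. But the $y_i$ are a basis of the linear forms in $V$, so
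\[
V=(\ZZ/2)[y_1,\dots,y_{n-1}]/(y_1^2,\dots,y_{n-1}^2),
\]
and the intersection of these ideals is spanned by $y_1\cdots y_{n-1}=\tpsi$. The claim follows from (C1).

All components of $z$ other than $z_0$ have $|v|>0$. Thus $z$ is a cycle of filtration level $0$. It defines a class on every page of the spectral sequence, and its class in $E^2$ is $\psi(K)$.

Suppose that $c(\xi_K)=0$. Since $\Psi$ is a quasi-isomorphism, $x$ is a boundary in $X(R)$. Then $z=\Phi(x)$ is a boundary in $X(Q)$, and its class in $E^\infty$ is zero. If the spectral sequence collapses at $E^2$, this says that $\psi(K)=0$.

Quasi-alternating links satisfy the collapsing hypothesis because their Khovanov homology is thin \cite{MO}, so that $\dim Kh(K)=\det K\leq\dim\HF(-\Sigma(K))$.
\end{proof}

It remains to prove the algebraic lemma.

\begin{lemma}\label{shift}
The shift $\partial_j:X(B)\to X(B')$ is a quasi-isomorphism. If a cycle $z\in X(B)$ has leading term $a$ at $v$, and $v_j=\max B_j$, then $\partial_jz$ has leading term $(D_{v,v+e_j})_*\,a$ at $v+e_j$.
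\end{lemma}

\begin{proof}
No component of $D$ goes from $B'$ to $B$. So $\partial_j$ is a chain map, and its mapping cone is $X(B\cup B')$. Filter the cone by $\sum_{i\neq j}u_i$. The associated graded complex is a direct sum of complexes as in (S2), so the cone is acyclic.

If $\partial_jz$ has a non-zero component at $u'\in B'$, then $u'\geq v$ and $u'_j>v_j$, that is, $u'\geq v+e_j$. The only $u\in B$ with $v\leq u\leq v+e_j$ is $v$ itself, so the component at $v+e_j$ is $D_{v,v+e_j}z_v$.
\end{proof}

\begin{remark}\label{general}
Collapse was used only at the very end. For any braid satisfying \eqref{word}, the isomorphism $\Phi_*\Psi_*^{-1}$ takes $c(\xi_K)$ to a class of filtration level at least $0$, and the image of this class in degree $0$ of $E^\infty$ is the class of $\psi(K)$. This is a relation of the form proposed in \cite[Conjecture 1]{Pla2}. It also recovers the fact \cite{Bal} that $\psi(K)$ is a cycle on every page.
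\end{remark}

\begin{proof}[Proof of Theorem \ref{nonzero}]
We follow \cite{Pla3}. Regard the reduced complex as the subcomplex of the unreduced one in which the marked circle is labeled $\um$. Then $\tpsi=\um\otimes\dots\otimes\um$ has unreduced quantum grading $q=sl(K)$, and reduced quantum grading $sl(K)+1$.

Let $d'$ be Bar-Natan's deformation of the unreduced differential $d$; the difference $d'-d$ raises $q$. By \cite{Tur}, the homology of $d'$ has a basis of two classes in homological degree $0$. They are represented by the cycles $\s$ and $\bar\s$ that label the nested circles alternately by $\um$ and $\um+\up$. The level of a class is the largest $q$ such that some representative has all its terms in gradings $\geq q$. The levels of non-zero classes are exactly $s(K)\pm1$, and this defines $s(K)$; see \cite{LS}. The substitution $\um\mapsto\um+\up$ is a filtered automorphism exchanging $\s$ and $\bar\s$. So both basis elements have the same level, which must be the lower one, $s(K)-1$.

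The lowest term of $\s$ is $\tpsi$. If $\psi(K)=0$, write $\tpsi=dy$ with $y$ homogeneous of grading $sl(K)$. All terms of $\s+d'y$ then have $q>sl(K)$, so $s(K)-1>sl(K)$. This proves the first assertion.

If $Kh(K)$ is thin, its part in homological degree $0$ lies in a single quantum grading $q_0$. The unreduced homology in degree $0$ then lies in gradings $q_0\pm1$. It is non-zero in both gradings $s(K)\pm1$, so $s(K)=q_0$. By the universal coefficient theorem, the same reasoning applies to the rational invariant. Finally, $\psi(K)\neq0$ forces $sl(K)+1=q_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tight}]
A quasi-alternating knot is thin with $q_0=\sigma(K)$ \cite{MO}, so $s(K)=\sigma(K)$. Theorems \ref{nonzero} and \ref{main} give $c(\xi_K)\neq0$, whereas overtwisted structures have vanishing contact invariant \cite[Theorem 1.4]{ContOS}.
\end{proof}

\section{Examples}

We illustrate the diagram \eqref{roof} with two families from \cite[Section 3]{Pla3}. Both already satisfy \eqref{word}.

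\begin{example}
For odd $r\geq5$, let $K$ be the closure of $\sigma_1^{-r}\sigma_2\sigma_1^3\sigma_2$. It is shown in \cite{Pla3} that $K$ is quasi-alternating with $sl(K)=2-r$ and $\sigma(K)=3-r$, so Corollary \ref{tight} applies. For every $r$, the cycle $x$ represents the contact invariant of the same positive braid $\sigma_2\sigma_1^3\sigma_2$. The $r$ shifts that make up $\Psi$ carry it to $c(\xi_K)$. The five shifts that make up $\Phi$ carry it to a cycle whose leading term is the contact invariant of $\#^2(S^1\times S^2)$, which is $\tpsi$.
\end{example}

\begin{example}
For $r>2$, let $K$ be the closure of $\sigma_1^{-r}\sigma_2\sigma_1^2\sigma_2$. According to an observation of Baldwin reported in \cite{Pla3}, here $\psi(K)=0$ although $c(\xi_K)\neq0$. Remark \ref{general} shows how this is possible. The cycle $z$ is non-zero in homology, but it is homologous to a cycle of strictly positive filtration level, and $\psi(K)$ records only the part in level $0$.
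\end{example}

\end{document}
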